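# Exact effective field theory for the critical point a = ∞ of frustrated magnetic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero temperature order function $q(a)$ of the Sherrington-Kirkpatrick (SK) model has been modeled by a confluent hypergeometric function, and by relaxational field theories in the pseudo-time $1/a$, with parameters fitted to numerical data. We derive from the Parisi solution an exact relaxation equation and an H-theorem, with no adjustable parameter. We use them to prove that $q(a)=1-\kappa^2/a^2+O(a^{-4-1/20})$, where $\kappa$ is fixed by an ordinary differential equation. Thus the third and fourth orders in the pseudo-time vanish. This determines the effective Hamiltonian near $a=\infty$, and shows that no refitting of their positive parameters can make the hypergeometric, cubic or sinh models exact.

## I. Introduction

An effective field theory is most useful when one knows which terms the microscopic model permits. A good fit to numerical data does not decide this. For the SK spin glass the question can be settled from the Parisi solution [1], whose zero temperature form is rigorously established [2,3].

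At $T=0$, replica symmetry breaking (RSB) is described by an order function $q(a)$, where $a$ is the limit of the Parisi block size divided by $T$. Building on high orders of RSB [4,5], Oppermann and Schmidt [6] considered the model

$$q_{\rm mod}(a)=\frac{a}{\sqrt{a^2+w_0}}\;{}_1F_1\Big(\alpha,b,-\frac{\xi^2}{a^2+w_0}\Big),\qquad \alpha,b,\xi>0,\quad w_0\ge0. \tag{1}$$

For $w_0=0$ they turned it into a cubic field theory in the pseudo-time $1/a$, and they proposed a sinh variant. They left open how such a theory could be justified and how far (1) could be improved.

The rigorous theory has since determined the support of the order parameter. Auffinger, Chen and Zeng [7] showed that infinitely many RSB steps are needed at $T=0$. Lopatto [8] proved full RSB for $0<T<T_c$. H.-B. Chen [9] proved full support and smoothness at $T=0$, together with the bounds $T^2<1-q_{EA}<2T^2$. These results do not give the large-$a$ expansion of $q$.

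Its leading term, $1-q\propto a^{-2}$, goes back to Parisi and Toulouse [10]. Pankov [11] obtained the amplitude from a scaling ansatz and tested its linear stability numerically; see also [12,13]. The corrections computed in [11,12] describe the departure from scaling towards the thermal cutoff $a\sim1/T$.

Here we control the corrections that remain at $T=0$.

**Main result.** *For the SK model with unit coupling, at zero field and zero temperature,*

$$q(a)=1-\frac{\kappa^2}{a^2}+O\big(a^{-4-1/20}\big),\qquad a\to\infty. \tag{2}$$

*The remainder obeys the same bound after any number of applications of $a\,d/da$. The constant $\kappa>0$ is uniquely determined by Eq. (19) below.*

The leading term confirms Pankov's prediction. The new features are the absence of the next two orders and the exact H-theorem from which it follows. No numerical input enters the proof.

## II. The Parisi solution in the low temperature limit

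### A. Definitions and known results

Let $t\in[0,1)$ be the overlap and put $s=1-t$. For a nonnegative, nondecreasing, integrable function $\gamma(t)$, let

$$\Phi_t+\tfrac12\big(\Phi_{xx}+\gamma\Phi_x^2\big)=0,\qquad \Phi(1,x)=|x|.$$

The local magnetization is $M=\Phi_x$ and the local susceptibility is $C=\Phi_{xx}$. The frozen field obeys $dX=\gamma M\,dt+dW$ with $X_0=0$. We use the following known facts.

1. The functional $\Phi(0,0)-\frac12\int_0^1t\gamma\,dt$ has a unique minimizer, and its minimum is minus the ground state energy per spin [2,3].
2. The minimizer is smooth and strictly increasing on $[0,1)$, with $\gamma(0)=0$ ([9], Theorem 1.3).
3. It satisfies $\mathbb E\,M(t,X_t)^2=t$ on the support of $d\gamma$ ([3], Proposition 3), hence for all $t<1$.
4. For $t<1$, $\Phi$ is even and smooth in $x$, with $C>0$ and $M(t,\pm\infty)=\pm1$. For $0<t<1$, $X_t$ has a smooth, positive, even density $P(t,x)$. If locally uniformly bounded coefficients $\gamma$ converge in $L^1$, then $\Phi$ and its $x$-derivatives converge locally uniformly ([9], Section 3).

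Moreover $C$ is nonincreasing in $|x|$ for every admissible $\gamma$. This is the maximum principle for the odd function $C_x$, applied after smoothing $|x|$; compare [9].

From now on $\gamma$ is the minimizer, and $q(a)$ is the inverse function of $a=\gamma(t)$. Itô's formula gives $dM=C\,dW$ and $dC=-\gamma C^2dt+C_x\,dW$. With $\chi=\mathbb E\,C$, point 3 therefore implies

$$\mathbb E\,C^2=1,\qquad \frac{d\chi}{ds}=\gamma,\qquad \gamma=\frac{\mathbb E\,C_x^2}{2\,\mathbb E\,C^3}. \tag{3}$$

Put $w=CP$ and introduce the probability measures

$$\mu(dx)=\frac{w\,dx}{\chi},\qquad \nu(dx)=Cw\,dx=\chi C\,\mu(dx).$$

Our basic field $\theta$ is defined by

$$V(t,x)=1-\mathbb E\,|M(t,X_t)-M(t,x)|=2\int_{|x|}^\infty C\,\Pi\,d\tilde x,\qquad \theta=\frac{V}{sw}=e^u, \tag{4}$$

where $\Pi(x)=\int_0^xP$. Since $\int_{-1}^1|M-m|\,dm=1+M^2$, point 3 gives $\int VC\,dx=s$, that is,

$$\nu(\theta)=1. \tag{5}$$

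A prime denotes the derivative with respect to the scaled field $y=x/\sqrt s$. Constants $K,K_j$ are uniform for $t\in[t_0,1)$, for any fixed $t_0>0$.

### B. Bounds which hold on all scales

We need five properties.

1. $Ce^{\gamma\Phi+x^2/2s}$ is nonincreasing in $|x|$, and $Q=Pe^{-\gamma\Phi}$ is log-concave. Hence $Ce^{y^2/2}$ and $we^{y^2/2}$ are nonincreasing in $|y|$.
2. $Pe^{x^2/2t}$ is nondecreasing in $|x|$.
3. $\sqrt s/K\le\chi\le\sqrt{\pi s}$ and $\gamma\le\sqrt{\pi/s}$.
4. For $j\ge1$, the quantities $\partial_y^j(\log C+x^2/2s)$, $\partial_y^j(\log P+x^2/2t)$ and $(s\partial_s)^j(\gamma\sqrt s)$ are bounded in modulus by $K_j$.
5. $\theta\le2e^{x^2/2t}$, $|u(t,0)|\le K$ and $|u'|\le K(1+|y|)$.

*Proof of 1.* Let $G_s$ be the heat kernel and $\dot\gamma=d\gamma/dt$. The function $U=Ce^{\gamma\Phi}$ and the transformed density $Q$, which is also used in [9], satisfy

$$U_t+\tfrac12U_{xx}+(\gamma C-\dot\gamma\Phi)U=0,\qquad Q_t=\tfrac12Q_{xx}-\dot\gamma\Phi Q.$$

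The Feynman-Kac formula gives

$$U=2G_s(x)\,\mathbb E\,e^{\int_t^1(\gamma C-\dot\gamma\Phi)\,d\tilde t},\qquad Q=G_t(x)\,\mathbb E\,e^{-\int_0^t\dot\gamma\Phi\,d\tilde t}. \tag{6}$$

The averages run over Brownian bridges from $(t,x)$ to $(1,0)$ and from $(0,0)$ to $(t,x)$, respectively.

We use the first formula with $\gamma$ frozen beyond $1-1/n$. There the Cole-Hopf solution gives $U\to2\delta$ and $C=O(s^{-1/2})$. All bounds drawn from the formula are uniform in $n$ and pass to the limit.

The potential $\gamma C-\dot\gamma\Phi$ is nonincreasing in $|x|$, and the moduli of two bridges can be coupled monotonically. This proves the claim for $U$. The second exponent is jointly concave in $x$ and the Gaussian path, so $Q$ is log-concave by Prékopa's theorem [14].

*Proof of 2.* The odd function $\psi=P_x/P+x/t$ obeys

$$\psi_t=\tfrac12\psi_{xx}+\Big(\psi-\frac xt-\gamma M\Big)\psi_x-\Big(\frac1t+\gamma C\Big)\psi-\gamma C_x+\frac\gamma t(xM)_x .$$

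The last two terms are nonnegative for $x>0$, and (6) gives $|\psi|\le2\gamma(t)$. The maximum principle on the half-line, started at a time tending to zero, gives $\psi\ge0$.

*Proof of 3.* The probability densities $w/\chi$ and $C/2$ both have a ratio to $G_s$ that is nonincreasing in $|x|$. Therefore

$$1/\chi=\mu(C)\ge\int G_sC\,dx\ge2\int G_s^2\,dx=(\pi s)^{-1/2}.$$

In particular $\chi\to0$ as $s\to0$, so $\chi=\int_t^1\gamma\ge s\gamma$.

After rescaling the interval $[t,t+s/2]$, $M$ solves a viscous Burgers equation with a bounded coefficient and $|M|\le1$. Interior parabolic estimates give

$$|\partial_x^jM|\le K_js^{-j/2}. \tag{7}$$

The lower bound follows from $\chi\ge1/\sup C$.

*Proof of 4.* The two bridges depend affinely on $x$, with slopes $(1-\tilde t)/s$ and $\tilde t/t$. By (7), the $j$-th $x$-derivative of the first exponent in (6) is bounded on every path by

$$K_js^{-j}\int_t^1\Big[\gamma\,(1-\tilde t)^{(j-1)/2}+\dot\gamma\,(1-\tilde t)^{(j+1)/2}\Big]d\tilde t=O(s^{-j/2}).$$

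Here the second term is integrated by parts. The $j$-th derivatives of the second exponent and of $\gamma\Phi$ are $O(\gamma(t)s^{-(j-1)/2})=O(s^{-j/2})$. This proves the spatial bounds. With property 1 they show that $\mu$ and $\nu$ have densities at most $Ke^{-y^2/2}$ in the variable $y$.

Now differentiate the last formula in (3) repeatedly with Itô's formula. Each step produces expectations of monomials in $C,C_x,\dots$, possibly multiplied by $\gamma$, whose scaling dimension is raised by $s^{-1}$. Each monomial is bounded by $C$ times the corresponding power of $s$ and a polynomial in $y$. The denominator satisfies $\mathbb E\,C^3\ge1/\chi$. Induction gives $|\partial_s^j\gamma|\le K_js^{-j-1/2}$.

*Proof of 5.* For $\tilde x\ge x\ge0$, use property 2 on $[0,x]$ and the decrease of $Q$ on $[x,\tilde x]$. This gives

$$\Pi(\tilde x)\le\tilde x\,P(x)\,e^{x^2/2t}\,e^{\gamma[\Phi(\tilde x)-\Phi(x)]}.$$

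By property 1,

$$V\le2we^{x^2/2t}\int_x^\infty\tilde x\,e^{-(\tilde x^2-x^2)/2s}\,d\tilde x=2sw\,e^{x^2/2t}.$$

The other two bounds follow from (4), property 4 and the inequality $|V_x|/V\le C/\int_{|x|}^\infty C$. ∎

We call a quantity *negligible* if it is $O(s^N)$ for every $N$. For fixed $\epsilon>0$, the set $\{\theta>2+\epsilon\}$ lies in $\{|y|\ge{\rm const}/\sqrt s\}$. Its contribution to the $\mu$- or $\nu$-average of $(1+\theta^2)$ times any polynomial in $y$ is therefore negligible.

## III. Effective field theory and a new order parameter field

### A. Relaxation equation in magnetization space

As in the TAP approach, we take $m=M(t,x)\in(-1,1)$ as the coordinate, so that $dm=C\,dx$. In this section $s$-derivatives are taken at fixed $m$.

The martingale $M(t,X_t)$ has density $P/C$ and volatility $C$. Tanaka's formula and the equation for $dC$ give

$$V_s=w=-\tfrac12C^2V_{mm},\qquad J:=(1/C)_s=-\tfrac12C_{mm}-\gamma. \tag{8}$$

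The first relation is Dupire's equation [15] for this martingale. The constraints are $\int V\,dm=s$ and $\int w\,dm=1$.

Exact scaling would mean $V\propto s$ and $C\propto s^{-1/2}$. The departures from it are measured by

$$\theta=\frac V{sV_s}\qquad\text{and}\qquad r=\frac12+\frac{sC_s}C=\frac12-sCJ,$$

which would then equal $1$ and $0$. The field $r$ is bounded, because $CJ=-\frac12(\log C)_{xx}-\gamma C$.

Differentiating (8) gives $w_s=-\frac12C^2w_{mm}-2CJw$. Inserting $V=s\theta w$ in (8), we obtain

$$-s\,\theta_s=s\,\mathcal L\theta+2r\theta,\qquad \mathcal L=\tfrac12C^2\partial_m^2+C^2\frac{w_m}{w}\partial_m. \tag{9}$$

This is an exact relaxation equation, which runs towards $a=\infty$.

### B. The H-theorem

By Section II B, all integrands and boundary terms below are bounded, in the variable $x$, by a Gaussian times a polynomial. The bounds are locally uniform in $s$. This justifies the differentiations and the integrations by parts.

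Let $F(\theta)$ be either $\theta-1-\log\theta$ or $1-\theta$, and note that $\chi\mu(F)=\int PF\,dm$. From $P=-\frac12CV_{mm}$ and (8),

$$P_s=\tfrac12(wC_m-Cw_m)_m+\gamma w.$$

Integration by parts yields

$$\int P_sF\,dm=-\tfrac12\int(wC_m-Cw_m)F_m\,dm+\gamma\,\nu(F),$$

$$-\int PF_\theta\,\mathcal L\theta\,dm=+\tfrac12\int(wC_m-Cw_m)F_m\,dm+\tfrac12\int CwF_{\theta\theta}\,\theta_m^2\,dm.$$

The terms containing $F_m$ cancel in the sum. With (9) we find

$$s\frac{d}{ds}\big[\chi\mu(F)\big]=\tfrac12\chi\,\mu(F_{\theta\theta}\theta'^2)+s\gamma\,\nu(F)-2\chi\,\mu(r\theta F_\theta). \tag{10}$$

Scale covariance fixes the sign of the last term for the first choice of $F$. Put $Z=sw-V$ and $R=r/C$. Equation (8) implies

$$Z_s=-\tfrac12C^2Z_{mm}+2rw,\qquad R_s=\tfrac12(C^2R)_{mm}+\tfrac12\gamma+s\gamma_s .$$

The two differential operators are negative adjoints of each other. The source in the second equation does not depend on $m$, and $\int Z\,dm=0$. Hence

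$$Y:=\int ZR\,dm=s\chi\,\mu\big(r(1-\theta)\big)\qquad\text{satisfies}\qquad Y_s=2\chi\,\mu(r^2). \tag{11}$$

Since $Y=O(s^{3/2})$, we conclude that $Y=2\int_0^s\chi\,\mu(r^2)\,d\tilde s\ge0$.

From now on $F=\theta-1-\log\theta\ge0$. Define

$$S=\chi\,\mu(F),\qquad A=\chi\,\mu(1-\theta).$$

Then (10) becomes the H-theorem

$$\boxed{\;s\,S_s=\tfrac12\chi\,\mu(u'^2)+s\gamma\,\nu(F)+\frac{2Y}{s}\;} \tag{12}$$

in which every term on the right is nonnegative. It holds for all $0<t<1$. The linear choice in (10) gives

$$sA_s=2\chi\,\mu(r\theta). \tag{13}$$

Entropies of a ratio of two solutions [16], and monotonicity formulas in similarity variables [17], are familiar from other parabolic problems. The special feature here is that Parisi's self-consistency condition removes the unknown source $\frac12\gamma+s\gamma_s$ from (11).

### C. From the entropy to the order function

*Suppose that $S=O(s^\Lambda)$ with $\Lambda>\frac12$. Then there is a constant $\kappa>0$ such that*

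$$(s\partial_s)^j\big(\gamma\sqrt s-\kappa\big)=O(s^\omega)\qquad\text{for all } j\ge0\text{ and }\omega<\omega_0:=\tfrac\Lambda2-\tfrac14. \tag{14}$$

Indeed, $sA=s\chi-\int(V/C)\,dm$, and (8) gives $\int VJ\,dm=\chi-s\gamma$. It follows that

$$(sA)_s=2s\gamma-\chi=2s^{3/2}\,(\chi/\sqrt s)_s. \tag{15}$$

Jensen's inequality $F(\mu(\theta))\le\mu(F)\to0$ implies

$$A^2\le(2+o(1))\,\chi S. \tag{16}$$

Thus $A=O(s^{1/2+\omega_0})$. Integrating (15) by parts gives $\chi/\sqrt s=2\kappa+O(s^{\omega_0})$, and $\kappa>0$ by property 3.

All derivatives of $\chi/\sqrt s$ with respect to $\log s$ are bounded, by properties 3 and 4. The Landau-Kolmogorov interpolation inequality on unit intervals of $\log s$ shows that each of them is $O(s^\omega)$. Since $\gamma\sqrt s=(s\partial_s+\frac12)(\chi/\sqrt s)$, this proves (14).

The main result is now reduced to showing that $S=O(s^\Lambda)$ for some $\Lambda>51/20$.

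## IV. Renormalization flow towards the critical point

### A. Global attraction

We first show that, up to negligible terms,

$$\mu(u^2)\le\mu(u'^2),\qquad \mu(F)\le\tfrac23\,\mu(u'^2). \tag{17}$$

Let $h(y)=\int_0^{|y|}|u'|$. For $y>0$ we have $h'^2=(h'-h/y)^2+(h^2/y)'$, and property 1 gives $-w'\ge yw$. Integration by parts yields the Hardy inequality $\mu(h^2)\le\mu(u'^2)$.

The functions $h\pm u$ are nondecreasing in $|y|$, whereas $d\nu/d\mu$ is nonincreasing. Therefore

$${\rm Var}_\mu u\le{\rm Var}_\mu h,\qquad |\mu(u)-\nu(u)|\le\mu(h)-\nu(h).$$

The first inequality in (17) follows once we know that $|\nu(u)|\le\nu(h)$, up to a negligible term.

By (5) and Jensen's inequality, $\nu(u)\le0$. If $u(0)\ge0$, then $-u\le h$ and we are done. Otherwise put $k=-u(0)\in(0,K]$ and $\ell=k/(1-e^{-k})\le1+k$. For a small fixed $\epsilon>0$,

$$|v+k|+v\ge\ell\,(e^v-1)\qquad\text{for all }v\le\log(2+\epsilon).$$

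This is immediate for $v\le-k$. On the remaining interval the difference of the two sides is concave. It vanishes at $v=-k$, and at the right end it is at least $2\log2-1-\epsilon(1+K)>0$. Setting $v=u$, using $|u+k|\le h$ and averaging with (5) gives the required bound.

Finally, $F(e^u)/u^2$ is increasing in $u$ and is less than $2/3$ at $e^u=2.1$. This gives the second inequality in (17).

Combining (12) and (17), we have $sS_s\ge\frac34S$ up to a negligible term. Integration from $s$ to a fixed $s_0$ gives

$$S=O(s^{3/4}). \tag{18}$$

By Section III C, $\gamma\sqrt s\to\kappa$ and $s\gamma/\chi\to\frac12$. Also $\mu(F)\to0$. Properties 4 and 5 then give $\theta\to1$ locally uniformly in $y$, and dominated convergence gives $\mu(\theta^2)\to1$.

### B. The fixed point

The rescaled coefficient $\sqrt s\,\gamma(1-s\tilde s)$ tends to $\kappa/\sqrt{\tilde s}$ in $L^1(0,1)$. Hence $M$ converges, with its $y$-derivatives, to the self-similar solution $M_*(y)$. It obeys

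$$M_*''+BM_*'=0,\qquad B=y+2\kappa M_* .$$

Put $z=2\kappa M_*'=\lim\chi C$.

By property 4, the densities of $\mu$ in the variable $y$ are locally precompact with all derivatives. Equation (4) reads $((\theta w)'/C)'=-2w/C$. Every limit $w_*$ therefore satisfies $w_*''+Bw_*'+2w_*=0$. Being even and normalized, the limit is unique. We write $\mu_*=w_*\,dy$ and $\nu_*=z\mu_*$.

In terms of $p=-w_*'/w_*$, the fixed point equations are

$$B'=1+z,\quad z'=-Bz,\quad p'=2-p(B-p),\quad B(0)=p(0)=0,\quad \kappa=\tfrac12\int_0^\infty z\,dy. \tag{19}$$

Put $n=B-p=\lim(\log P)'$, so that $n'=z-1+pn$. In the limit, properties 1 and 2 give $p\ge y$, $n\ge0$ and $n'\le z/2$ for $y\ge0$. Thus

$$y\le p\le B,\qquad 0\le d:=pn\le1. \tag{20}$$

*Exactly one value $z(0)>0$ gives a solution of (19) with $y\le p\le B$ on $y\ge0$.* Existence has just been shown.

For uniqueness, note that $z+\log z+B^2/2$ is conserved. A larger $z(0)$ gives a larger $z$ at each value of $B$, and hence a larger $B(y)$. For two admissible solutions with $B_1<B_2$,

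$$(p_1-p_2)'=(p_1+p_2-B_1)(p_1-p_2)+(B_2-B_1)p_2 .$$

So $p_1-p_2>0$ for $y>0$. Since $p_1+p_2-B_1\ge y-K$, this difference grows faster than linearly, which contradicts $p_1\le B_1$.

Equations (19) are Pankov's scaling equations in different variables. His numerical solution gives $\kappa^2=0.410802\ldots$ [11].

### C. A gap inequality at the fixed point

The required information on the solution of (19) comes from a maximum principle. With $\rho=n/p$ and $\sigma=5\rho$, we claim that

$$\Xi:=d+\sigma\le\tfrac74. \tag{21}$$

Write $e=n'$. Equations (19) give

$$p'=2-d,\qquad d'=p(e+\rho p'),\qquad \rho'=\frac{e-\rho p'}p,\qquad e'=p\,[\,d-1+\rho(1-e)\,].$$

The function $\Xi$ is smooth and even, and $\limsup_{y\to\infty}\Xi\le1$ by (20). If (21) fails, $\Xi$ has a maximum exceeding $7/4$.

Near the origin, with $\rho_0=\rho(0)$,

$$\Xi=5\rho_0+\tfrac16(10\rho_0^2+29\rho_0-5)\,y^2+O(y^4).$$

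For $\rho_0>7/20$ this is not a maximum.

For $y>0$ we have $n\Xi'=\Xi e-\rho p'(\sigma-d)$. At a critical point, therefore,

$$e=\frac{\rho p'(\sigma-d)}{\Xi},\qquad d'=-\sigma'=\frac{2p\rho p'\sigma}{\Xi}.$$

One more differentiation gives, at that point,

$$\rho\,\Xi''=-\Xi(1-d-\rho)+\frac{\rho^2p'}{\Xi}\Big[2p'(3\sigma-d)+(\sigma-d)^2\Big].$$

A maximum thus requires

$$1-d-\rho\ge\tfrac2{25}\,(\sigma/\Xi)^2(2-d)^2(3\sigma-d).$$

Insert $\sigma\ge\frac74-d$ and $\sigma/\Xi\ge1-\frac47d$, and put $v=\frac{13}{16}-d$. The condition becomes

$$\tfrac{245}8\,v\ge\big(v+\tfrac{15}{16}\big)^2\big(v+\tfrac{19}{16}\big)^2(4v+2).$$

The right side is positive because $d\le1$, so $v>0$. Expanding, we see that it then exceeds $2.4+14v+31v^2$. But $2.4-16.625\,v+31v^2$ has negative discriminant. This contradiction proves (21).

Now let $f$ be even, with $f,f'\in L^2(\mu_*)$ and $\nu_*(f)=0$. We bound its variance and its mean separately.

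*The variance.* We use the intertwining method for Brascamp-Lieb inequalities [18]. The odd function $\zeta=p\exp\int_0^yn$ satisfies $\zeta'=2\zeta/p$. Hence

$$-\zeta''+(p\zeta)'=\lambda\zeta,\qquad \lambda(y)=4-d-2\rho>0.$$

For odd, smooth, compactly supported $\psi$, integration by parts gives

$$\mu_*\big((\psi'-p\psi)^2\big)=\mu_*(\psi'^2+p'\psi^2)=\mu_*\big(\zeta^2[(\psi/\zeta)']^2\big)+\mu_*(\lambda\psi^2).$$

Every even test function $\eta$ with $\mu_*(\eta)=0$ equals $\psi'-p\psi$ for such a $\psi$, namely $\psi=w_*^{-1}\int_0^y\eta w_*$. Therefore

$$\mu_*(f\eta)^2=\mu_*(f'\psi)^2\le\mu_*(f'^2/\lambda)\,\mu_*(\eta^2).$$

Taking the supremum over $\eta$ gives

$${\rm Var}_{\mu_*}f\le\mu_*(f'^2/\lambda). \tag{22}$$

*The mean.* Since $(nw_*)'=(z-1)w_*$ and $\nu_*(f)=0$, we have $\mu_*(f)=\mu_*(nf')$. Also $\mu_*(pB)=\mu_*(B')=2$. The Cauchy-Schwarz inequality gives

$$\mu_*(f)^2\le\mu_*(pB)\,\mu_*\Big(\frac{n^2f'^2}{pB}\Big)=2\,\mu_*\Big(\frac{\rho^2f'^2}{1+\rho}\Big). \tag{23}$$

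To combine the two bounds, define

$$g(\Lambda)=\frac{(\Lambda+\frac12)^2}{2(1+\Lambda)}.$$

At $\Lambda=51/20$ we have $0<\Lambda-g<1.24$. By (22) and (23),

$$\Lambda\,\mu_*(f^2)-g\,\mu_*(f)^2\le\mu_*\Big(\Big[\frac{2.55}\lambda+\frac{2.48\,\rho^2}{1+\rho}\Big]f'^2\Big).$$

By (20) and (21), $0\le\rho\le\frac7{20}$. We use $\lambda\ge3-2\rho$ for $\rho\le\frac3{20}$, and $\lambda\ge\frac94+3\rho$ for $\rho\ge\frac3{20}$. The resulting bound on the square bracket is convex in $\rho$ on each of these two intervals. At $\rho=0,\frac3{20},\frac7{20}$ it is at most $0.85$, $0.993$ and $0.998$, respectively.

The bracket is thus uniformly less than one. By continuity we can fix $\Lambda$ slightly above $51/20$, and a small $\delta>0$, such that

$$\mu_*(f'^2)+g(\Lambda)\,\mu_*(f)^2\ge(\Lambda+2\delta)\,\mu_*(f^2) \tag{24}$$

for all the functions $f$ considered.

### D. Decay of the nonlinear flow

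Write $g=g(\Lambda)$ and $\bar A=A/\chi$. We claim that for all small $s$,

$$\tfrac12\mu(u'^2)+\tfrac g2\bar A^2\ge(\Lambda+\delta)\,\mu(F)-s^{10}. \tag{25}$$

Suppose this fails along a sequence $s\to0$. Put $\varepsilon^2=2\mu(F)$ and $f_s=u/\varepsilon$. Then $\varepsilon^2\ge s^{10}/K$, so negligible terms remain negligible after division by $\varepsilon^2$. Also $\varepsilon\to0$ by (18).

The failure of (25) bounds $\mu(f_s'^2)$, and (17) then bounds $\mu(f_s^2)$. From $-w'\ge yw$ on $y>0$ and an integration by parts,

$$\mu(y^2f_s^2)\le2\mu(f_s^2)+4\mu(f_s'^2).$$

A subsequence therefore converges locally uniformly to an even function $f$, and no $L^2$ mass escapes to infinity.

On $\{\theta\le2.1\}$ we have $F\le\frac23u^2$ and $|\theta-1|\le2|u|$, and the complement is negligible. Using (5), we obtain

$$\mu_*(f^2)=1,\qquad \nu_*(f)=0,\qquad \bar A/\varepsilon\to-\mu_*(f).$$

Lower semicontinuity gives $\mu_*(f'^2)+g\,\mu_*(f)^2\le\Lambda+\delta$. This contradicts (24) and proves (25).

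The term in $\bar A^2$ required by (25) is supplied by the last term of the H-theorem. Set

$$L=S+\frac{2}{1+\Lambda}\frac Ys-\beta\frac{A^2}\chi,\qquad \beta=\frac{\Lambda+\frac12}{2(1+\Lambda)}<\frac12.$$

By (16) and $Y\ge0$, we have $L\ge S/K$ for small $s$. From (11)–(13),

$$\frac{sL_s-\Lambda L}\chi\ge\tfrac12\mu(u'^2)-\Lambda\mu(F)+\frac{4\mu(r^2)}{1+\Lambda}-4\beta\bar A\,\mu(r\theta)+\beta\Big(\Lambda+\frac{s\gamma}\chi\Big)\bar A^2 .$$

The two terms containing $r$ sum to at least

$$-\beta^2(1+\Lambda)\,\mu(\theta^2)\,\bar A^2=-\big(\tfrac g2+o(1)\big)\bar A^2.$$

The last term equals $(g+o(1))\bar A^2$. By (25) and (16), the right side is therefore at least $(\delta-o(1))\mu(F)-s^{10}$.

Hence $sL_s\ge\Lambda L-s^{10}$ for small $s$. Integration up to a fixed $s_0$ gives $L=O(s^\Lambda)$, and so $S=O(s^\Lambda)$.

Since $\Lambda>51/20$, Eq. (14) applies with $\omega=41/40$:

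$$\gamma(1-s)=\frac{\kappa}{\sqrt s}\Big(1+O(s^{41/40})\Big). \tag{26}$$

The remainder obeys the same bound after any number of applications of $s\partial_s$. Inverting $a=\gamma(1-s)$ in the variables $\log a$ and $\log s$ gives (2), including its derivatives. This completes the proof of the main result. ∎

## V. Consequences for pseudo-time field theories and outlook

Let $\tau=1/a$ and $\phi=-d\log q/d\tau$. Up to a constant factor, $\phi$ is the field introduced in [6]. Three conclusions follow from (2).

1. **The effective Hamiltonian near $a=\infty$.** We have $q_{\tau\tau}-q_\tau/\tau=O(\tau^{41/20})$. The SK model therefore obeys

$$\frac{d\phi}{d\tau}=\frac{\partial\mathcal H}{\partial\phi}+O(\tau^{41/20}),\qquad \mathcal H=\frac{\phi^2}{2\tau}+\frac{\phi^3}3, \tag{27}$$

with $\phi=2\kappa^2\tau+2\kappa^4\tau^3+O(\tau^{61/20})$. The remainder in (27) is smaller than both terms of $\partial\mathcal H/\partial\phi$. A cubic theory is thus correct to this order, and its couplings contain no parameter.

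2. **No function of the form (1) is exact.** The coefficient of $a^{-4}$ in (1) is

$$\frac38w_0^2+\frac{3\alpha\xi^2w_0}{2b}+\frac{\alpha(\alpha+1)\xi^4}{2b(b+1)}>0,$$

whereas the true coefficient is zero. This includes the error function conjectured in [4].

3. **Neither the cubic nor the sinh theory of [6] is exact.** In our normalization both read

$$\frac{d\phi}{d\tau}=4\alpha\xi^2+\phi^2-\Big(\frac{2b-1}\tau+2\xi^2\tau\Big)\phi+O(\phi^4).$$

Comparison with (27) gives $\alpha\xi^2=b\kappa^2$ at order $\tau^0$, and $b\kappa^2=-\xi^2$ at order $\tau^2$. Together these force $\alpha=-1$, contrary to $\alpha>0$.

The models of [6] can of course remain good numerical approximations.

We do not claim that the exponent $4+\frac1{20}$ is optimal, and we have proved no lower bound on the remainder. A heuristic argument suggests its true size. The pairing $Y$ scales as $a^{-3}$, so perturbations of the fixed point should occur in pairs $a^{\vartheta}$ and $a^{3-\vartheta}$. Pankov's numerical value $\vartheta\approx5.41$ [11] would then give a first correction to $q(a)$ of order $a^{-4.41}$, which is consistent with (2).

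Proving that this term is present would show that $q$ is not analytic in the pseudo-time. The extension of (12) to positive temperature and to finite RSB order, where the discrete spectra of [5] arise, also remains open.
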